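\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathfrak{t}}

\begin{document}

\title{Verbal width in finitely generated soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every word has finite width in every finitely generated centre-by-metabelian group, which answers a question from Nikolov's survey on profinite groups. It is also shown that, if $w$ is not a law of any lamplighter group $\Z/p\wr\Z$ and $G$ is a finitely generated soluble group, then for some $k$ the $2^k$-th powers of the elements of $w(G)$ have bounded $w$-length. In particular, for odd $n$ the word $x^n$ has finite width in all finitely generated soluble groups. Moreover, a cyclic subgroup of such a group is either bounded or undistorted in the conjugation-invariant word norm.
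\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Historical remarks.}
Let $w$ be an element of a free group $F$, and let $G$ be a group. The verbal subgroup $w(G)$ is generated by the values of $w$ in $G$. The {\it $w$-length} $l_w(g)$ of $g\in w(G)$ is the least number of values of $w$ and their inverses whose product is $g$. The word $w$ has {\it finite width} in $G$ if $l_w$ is bounded on $w(G)$. A group is called {\it verbally elliptic} if all words have finite width in it.

The study of width goes back to P.~Hall. His student P.~Stroud proved in 1966 that finitely generated abelian-by-nilpotent groups are verbally elliptic \cite{Stroud}. The same was proved for virtually polycyclic groups by V.~A.~Roman'kov \cite{Romankov}, and for virtually soluble minimax groups by D.~Segal \cite{Words}. On the other hand, Roman'kov found a finitely generated soluble group of derived length three in which the word $[[x_1,x_2],[x_3,x_4]]$ has infinite width \cite{Romankov}. The survey of N.~Nikolov \cite[\S 4.1]{Nikolov} lists two open problems on width in discrete groups. The first one asks {\it whether a word can have infinite width in a (finitely generated) centre-by-metabelian group}, that is, in a group $G$ such that $G''$ is central. The second one asks {\it whether the commutator word has finite width in every finitely generated soluble group}. A.~Rhemtulla proved this for derived length at most three \cite{Rhemtulla}. More generally, Problem 4.34 of the Kourovka Notebook \cite{Kourovka} asks which words have finite width in all finitely generated soluble groups.

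More is known about profinite groups. The commutator word has finite width in finitely generated prosoluble groups \cite{Segal}. A.~Jaikin-Zapirain proved that a nontrivial word $w$ has finite width in all finitely generated pro-$p$ groups if and only if $w\notin F''(F')^p$ \cite{Jaikin}. A word satisfying this condition for all primes $p$ is called a {\it $J$-word}. Equivalently, a $J$-word is not a law of any of the lamplighter groups $\Z/p\wr \Z$. Segal proved that $J$-words have finite width in finitely generated soluble profinite groups (see \cite{Words}, \cite{Nikolov}). These results concern finite quotients and give no bound for the length in an abstract group.

In this paper we solve the first problem, and we solve the problem from the Kourovka Notebook for all words that have an odd exponent sum in some variable. For the other $J$-words, including the commutator word, we prove that the only possible obstruction is a $2$-group of finite exponent.

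\subsection*{Cyclic subgroups of soluble groups.}
Let $G$ be generated by $a_1,\dots,a_d$. Denote by $\|g\|$ the least number of conjugates of the elements $a_i^{\pm1}$ whose product is $g$. This is the conjugation-invariant word norm, see \cite{BIP}, \cite{BGKM}. The simplest outcome of our method is the following estimate.

\medskip

\noindent{\bf Proposition 1.} {\it If $G$ is soluble of derived length at most $\ell$, where $\ell\geq 1$, then $\|g^{2^{\ell-1}}\|\leq 2^{\ell+2}d$ for all $g\in G'$.}

\medskip

\noindent If $g$ has infinite order in $G/G'$, then some homomorphism $G\to\Z$ does not vanish on $g$, and $\|g^n\|$ grows linearly. Otherwise some positive power of $g$ lies in $G'$, and the proposition bounds the norm on a subgroup of finite index in $\langle g\rangle$. This gives the following dichotomy.

\medskip

\noindent{\bf Corollary.} {\it Let $g$ be an element of a finitely generated soluble group $G$. Then either $g$ survives under a homomorphism $G\to\Z$, or the sequence $\|g^n\|$ is bounded.}

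\medskip

\noindent For soluble groups with finitely generated nilpotent commutator subgroup this was proved by M.~Brandenbursky, \'S.~Gal, J.~Kedra and M.~Marcinkowski \cite{BGKM}.

\subsection*{Width of words.}
Our main results are the following two theorems.

\medskip

\noindent{\bf Theorem A.} {\it Every finitely generated centre-by-metabelian group is verbally elliptic.}

\medskip

\noindent{\bf Theorem B.} {\it Let $w$ be a $J$-word and let $G$ be a finitely generated soluble group. Then there is $k$ such that $l_w$ is bounded on the set $\{g^{2^k}\mid g\in w(G)\}$. Moreover, $w$ has finite width in $G$ in each of the following cases:
\begin{enumerate}
\item the exponent sum of some variable in $w$ is odd;
\item all factors of the derived series of $[w(G),w(G)]$ are $2$-divisible.
\end{enumerate}}

\medskip

\noindent For example, the words $x^3,x^5,x^7,\dots$ have finite width in all finitely generated soluble groups. The commutator word and all Engel words have finite width in such a group $G$ whenever $G''$ is a torsion group without involutions.

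The proofs have two points in common with the work of S.~O.~Ivanov, R.~Mikhailov and A.~Zaikovskii on the second homology of completed Lie algebras \cite{IMZ}. They detect homology classes in the coinvariants of the exterior square of a lamplighter module, and they apply an involution to turn these coinvariants into a module over a polynomial ring. In their setting the module is built from power series and is very large. For a free centre-by-metabelian group of finite rank the same construction makes $G''$ a Noetherian module. We show that multiplication by the elements of a certain ideal increases the $w$-length by at most a constant factor, and Theorem A then follows from the Artin--Rees lemma. The description of $G''$ by an exterior square is classical, see \cite{Kuzmin}.

The second point concerns the way cycles are built in \cite{IMZ}: in a Lie algebra a sum of any number of expressions $[r,a]+[s,b]$ is again one such expression. In a group the corresponding rearrangement produces an unbounded number of correction terms. We cancel them by writing each product twice, the second time in the opposite order (Lemma \ref{collect}). This is an integral form of Baer's correspondence between groups and Lie rings of class two \cite{Baer}, and it is the source of the powers of $2$ in Theorem B and Proposition 1.

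We do not know whether these powers can be removed, so the problem of commutator width in soluble groups is not settled here. What remains of it can be stated homologically. The commutator word has finite width in $G$ if and only if the map $H_1(G^\N,\Z)\to H_1(G,\Z)^\N$ is injective, and by Theorem B the kernel of this map is annihilated by a power of $2$. The prime $2$ is known to be special for central extensions of this kind: C.~K.~Gupta found $2$-torsion in free centre-by-metabelian groups \cite{Gupta}.

\section{Proofs}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed, and $\gamma_c(G)$ is the $c$-th term of the lower central series. The subgroup generated by all $n$-th powers is denoted by $G^n$. All modules are right modules, and abelian normal sections of a group are written additively when they are treated as modules. Note that homomorphisms do not increase the $w$-length. In particular, finite width passes to quotients.

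Apart from the Artin--Rees lemma, we use three known results.

\begin{theorem}[\cite{Stroud}, see also \cite{Words}]\label{Stroud}
Finitely generated abelian-by-nilpotent groups are verbally elliptic.
\end{theorem}

\begin{theorem}[\cite{Romankov}]\label{Romankov}
Virtually polycyclic groups are verbally elliptic.
\end{theorem}

\begin{theorem}[\cite{Groves}, see also \cite{BM}]\label{Groves}
Let $X$ be a soluble group, not necessarily finitely generated, which satisfies the law $w=1$ for some $J$-word $w$. Then $X^n$ is nilpotent for some $n\geq1$.
\end{theorem}

\subsection{The second derived subgroup of a free centre-by-metabelian group}

In this subsection and the next one $F_d$ is the free group on $a_1,\dots,a_d$, where $d\geq2$, and
$$G=F_d/[F_d'',F_d],\qquad Q=G/G',\qquad M=G'/G'',\qquad C=G''.$$
The subgroup $C$ is central in $G$. Let $t_i$ be the image of $a_i$ in $Q$, let $R=\Z[Q]=\Z[t_1^{\pm1},\dots,t_d^{\pm1}]$, and let $I$ be the augmentation ideal of $R$. The $R$-module $M$ is generated by the commutators $[a_i,a_k]$.

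\begin{definition}
Let $r\mapsto\bar r$ be the involution of $R$ that inverts the elements of $Q$. We denote by $S$ the subring of its fixed elements, and we set
$$\T=\{x+\bar x\mid x\in I^2\}.$$
\end{definition}

Since $s(x+\bar x)=sx+\overline{sx}$ for $s\in S$, the set $\T$ is an ideal of $S$. The ring $R$ is a finitely generated module over its Noetherian subring $\Z[t_1+t_1^{-1},\dots,t_d+t_d^{-1}]\subseteq S$. Hence $S$ is Noetherian and $R$ is a finitely generated $S$-module.

\begin{lemma}\label{module}
The commutator map induces an isomorphism $(M\wedge_\Z M)_Q\cong C$. The formula
$$(m\wedge m')s=ms\wedge m',\qquad s\in S,$$
makes $C$ a finitely generated $S$-module. An endomorphism of $G$ that acts on $M$ as multiplication by $r\in R$ acts on $C$ as multiplication by $r\bar r$.
\end{lemma}
\begin{proof}
The group $F_d'$ is free, so the commutator map gives a $Q$-equivariant isomorphism $M\wedge_\Z M\cong F_d''/[F_d'',F_d']$. Passing to coinvariants, we obtain the first assertion.

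In the group $T=(M\otimes_\Z M)_Q$ we have
\begin{equation}\label{balanced}
mr\otimes m'=m\otimes m'\bar r,\qquad r\in R.
\end{equation}
Since $R$ is commutative, its action on the first factor makes $T$ an $R$-module. By \eqref{balanced} this module is generated by the tensor products of generators of $M$. So $T$ is finitely generated over $R$, and hence over $S$. The group $C$ is the quotient of $T$ by the subgroup $D$ generated by the elements $m\otimes m$. As $Q$ is torsion-free, $S$ is additively generated by $1$ and the elements $q+q^{-1}$ with $q\in Q$. Now
$$(m\otimes m)(q+q^{-1})=mq\otimes m+m\otimes mq\in D,$$
so $D$ is an $S$-submodule. This proves the second assertion. The third one follows from the equality $mr\otimes m'r=mr\bar r\otimes m'$.
\end{proof}

\begin{lemma}\label{endo}
For every $u\in I$ there is an endomorphism $\varepsilon_u$ of $G$ that acts on $M$ as multiplication by $1+u$.
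\end{lemma}
\begin{proof}
The group $G$ is relatively free. So for any $m_1,\dots,m_d\in M$ there is an endomorphism that multiplies each $a_i$ on the right by a preimage of $m_i$. It is the identity on $Q$, and therefore it is $R$-linear on $M$. On the generators of $M$ it is given by
\begin{equation}\label{IA}
[a_i,a_k]\mapsto [a_i,a_k]+m_i(t_k-1)-m_k(t_i-1).
\end{equation}
Conjugation by $a_j$ is an endomorphism of this type with $m_i=[a_i,a_j]$. Hence
$$[a_i,a_j](t_k-1)-[a_k,a_j](t_i-1)=[a_i,a_k](t_j-1).$$
Write $u=\sum_j(t_j-1)r_j$ with $r_j\in R$, and take $m_i=\sum_j[a_i,a_j]r_j$. Then the right-hand side of \eqref{IA} is equal to $[a_i,a_k](1+u)$.
\end{proof}

\begin{lemma}\label{trace}
Let $w$ be a word, $v\in w(G)\cap C$ and $s\in\T$. Then $vs\in w(G)$ and
$$l_w(vs)\leq 4d\cdot l_w(v).$$
\end{lemma}
\begin{proof}
By Lemmas \ref{module} and \ref{endo} we have $\varepsilon_u(v)=v(1+u+\bar u+u\bar u)$ for $u\in I$. It follows that for $u,u'\in I$
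$$\varepsilon_{u+u'}(v)-\varepsilon_u(v)-\varepsilon_{u'}(v)+v=v(u\overline{u'}+\bar uu').$$
The left-hand side lies in $w(G)$ and has $w$-length at most $4l_w(v)$. Let $s=x+\bar x$ with $x\in I^2$. We can write $x=\sum_{i=1}^du_i(t_i-1)$ with $u_i\in I$. Then $vs$ is the sum of the $d$ elements obtained from the displayed formula for $u=u_i$ and $u'=t_i^{-1}-1$.
\end{proof}

\begin{lemma}\label{separate}
For every $n\geq1$ there is $c\geq2$ such that $C\cap\gamma_c(G)\subseteq C\T^n$.
\end{lemma}
\begin{proof}
The element $\sigma_i=t_i+t_i^{-1}-2=t_i^{-1}(t_i-1)^2$ lies in $S\cap I^2$, and $\sigma_i^2=x+\bar x$ for $x=\sigma_i(t_i-1)$. So $(t_i-1)^4\in R\T$ for all $i$. Hence $I^{4d}\subseteq R\T$, and $I^k\subseteq R\T^n$ for $k=4dn$. Consequently
\begin{equation}\label{deep}
m\wedge m'\in C\T^n\qquad\text{for all } m\in MI^k,\ m'\in M.
\end{equation}
Set $G_1=G/C\T^n$ and $C_1=C/C\T^n$. By \eqref{deep}, $C_1$ is a quotient of the exterior square of the finitely generated abelian group $M/MI^k$. So $C_1$ is a finitely generated abelian group.

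Let $A$ be the preimage of $MI^k$ in $G_1'$. By \eqref{deep}, $A$ is central in $G_1'$, so conjugation makes it an $R$-module. This module is an extension of $MI^k$ by $C_1$, and hence it is finitely generated. By the Artin--Rees lemma there is $j$ such that
$$AI^j\cap C_1\subseteq C_1I=0.$$
We have $\gamma_{k+2}(G_1)\subseteq A$, and so $\gamma_{k+j+2}(G_1)\subseteq AI^j$. Therefore $c=k+j+2$ has the required property.
\end{proof}

\subsection{Proof of Theorem A}

Since finite width passes to quotients, it is enough to consider the group $G=F_d/[F_d'',F_d]$. Let $w$ be a word, and let $U$ be the $S$-submodule of $C$ generated by $w(G)\cap C$. By Lemma \ref{module} the module $C$ is Noetherian, so $U$ is generated by finitely many elements $v_1,\dots,v_r\in w(G)\cap C$. Every element of $U\T$ has the form $v_1s_1+\dots+v_rs_r$ with $s_i\in\T$. By Lemma \ref{trace}, $U\T$ is contained in $w(G)$, and the $w$-length of its elements is at most
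$$b_1=4d\,(l_w(v_1)+\dots+l_w(v_r)).$$

By the Artin--Rees lemma there is $n\geq 1$ such that $U\cap C\T^n\subseteq U\T$. Choose $c$ for this $n$ as in Lemma \ref{separate}, and set $K=C\cap\gamma_c(G)$. Then
$$w(G)\cap K\subseteq U\cap C\T^n\subseteq U\T.$$
Since $c\geq2$, we have $[\gamma_c(G),\gamma_c(G)]\subseteq K$. So $G/K$ is abelian-by-nilpotent, and by Theorem \ref{Stroud} the $w$-length in $G/K$ is bounded by some number $b_2$. Thus every element of $w(G)$ is the product of an element of $w$-length at most $b_2$ and an element of $w(G)\cap K$. Its $w$-length is at most $b_1+b_2$. \qed

\subsection{Proof of Theorem B}

We start with the group-theoretic substitute for the bilinearity of the Lie bracket.

\begin{lemma}\label{collect}
Let $H$ be a group generated by $a_1,\dots,a_d$, and let $N$ be a normal subgroup such that $N'$ is central in $H$. For $n_1,\dots,n_d\in N$ set
$$\Lambda(n_1,\dots,n_d)=[n_1,a_1]\cdots[n_d,a_d]\cdot[n_d,a_d]^{n_d^{-1}}\cdots[n_1,a_1]^{n_1^{-1}}.$$
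Then for every $z\in N'$ there are $n_1,\dots,n_d\in N$ such that
$$z^{2m}=\Lambda(n_1^m,\dots,n_d^m)\qquad\text{for all } m\geq1.$$
\end{lemma}
\begin{proof}
For a finite sequence of elements of $N$ we set
$$\pi(x_1,\dots,x_k)=x_1\cdots x_k\cdot x_k\cdots x_1.$$
If two adjacent terms $x,y$ are interchanged, then the first half of this product is multiplied by the central element $[y,x]$ and the second half by $[x,y]$. So $\pi$ does not depend on the order of the terms. It does not change when a pair $x,x^{-1}$ is inserted or deleted. Finally,
\begin{equation}\label{merge}
\pi(\dots,xy,\dots)=\pi(\dots,x,y,\dots)\,[x,y].
\end{equation}

For $n\in N$ and $h\in H$ denote by $(n|h)$ the two-term sequence $n^{-1},n^h$. The following replacements inside a sequence preserve $\pi$:
\begin{enumerate}
\item[(a)] $(n|hh')$ is replaced by $(n|h),(n^h|h')$;
\item[(b)] $(n|h^{-1})$ is replaced by $(n'|h)$, where $n'=(n^{-1})^{h^{-1}}$;
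\item[(c)] $(n|h),(n'|h)$ is replaced by $(nn'|h)$.
\end{enumerate}
Indeed, (a) inserts two mutually inverse terms, and (b) interchanges two terms. By \eqref{merge} the replacement (c) multiplies $\pi$ by
$$[n'^{-1},n^{-1}]\,[n^h,n'^h]=[n',n]\,[n,n']^h=1.$$

Let $z=\prod_{i=1}^k[x_i,y_i]$ with $x_i,y_i\in N$, and consider the sequence
$$\xi=\big((x_1|y_1),\dots,(x_k|y_k)\big).$$
We have $x_i^{-1}x_i^{y_i}=x_i^{y_i}x_i^{-1}=[x_i,y_i]$. So the value of $\pi$ on the concatenation of $m$ copies of $\xi$ is $z^{2m}$. Write each $y_i$ as a word in the generators of $H$. Then (a) and (b) turn $\xi$ into a sequence of pairs of the form $(n|a_j)$. After reordering the pairs and applying (c) we get a sequence
$$\eta=\big((n_1|a_1),\dots,(n_d|a_d)\big),$$
where $n_j=1$ if $a_j$ does not occur. Now replace each of the $m$ copies of $\xi$ by $\eta$ in this way, reorder, and apply (c) again. We obtain
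$$z^{2m}=\pi\big((n_1^m|a_1),\dots,(n_d^m|a_d)\big).$$
Since $n^{-1}n^a=[n,a]$ and $n^an^{-1}=[n,a]^{n^{-1}}$, this is the required formula.
\end{proof}

For the rest of the subsection $w$ is a $J$-word, $G$ is a finitely generated soluble group, and $V=w(G)$. For a group $X$ we denote by $X^*=X^\N$ its countable Cartesian power, and we identify $X$ with the subgroup of constant sequences. Set
$$W=w(G^*).$$
The identity is a value of $w$. So an element of $w$-length at most $b$ can be written as a product $v_1v_2^{-1}\cdots v_{2b-1}v_{2b}^{-1}$, where the $v_i$ are values of $w$. Hence $W$ consists precisely of the sequences in $V^*$ whose terms have bounded $w$-length. In particular $V\subseteq W$. Moreover, $l_w$ is bounded on a subset of $V$ if and only if every sequence of elements of this subset lies in $W$. So the first assertion of Theorem B says that $V^*/W$ has exponent dividing a power of $2$.

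\begin{lemma}\label{H}
There are a normal subgroup $H$ of finite index in $G$ and a number $c$ such that $V\subseteq H$, the group $H/V$ is nilpotent, and
$$[x,h_0,\dots,h_c]\in W\qquad\text{for all } x\in G^*,\ h_0,\dots,h_c\in H.$$
\end{lemma}
\begin{proof}
The group $X=G^*/W$ is soluble and satisfies the law $w=1$. By Theorem \ref{Groves} there are $n$ and $c$ such that $\gamma_{c+1}(X^n)=1$. Set $H=G^nV$. The group $G/H$ is finitely generated, soluble and of finite exponent, so it is finite. The image of $H$ in $X$ is contained in the normal subgroup $X^n$, and this gives the displayed property. Since $W\cap G=V$, this image is isomorphic to $H/V$, so $H/V$ is nilpotent.
\end{proof}

Fix such $H$ and $c$. Let $a_1,\dots,a_d$ be generators of $H$, and let $\Delta$ be the augmentation ideal of $\Z[H]$. For every $H$-module $A$ we have $A\Delta=\sum_{j=1}^dA(a_j-1)$. It follows that $(A\Delta)^*=A^*\Delta$, and by induction
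\begin{equation}\label{star}
(A\Delta^j)^*=A^*\Delta^j\qquad\text{for all } j\geq 1.
\end{equation}
Let $V=V_0\supseteq V_1\supseteq\dots$ be the derived series of $V$, and set
$$A_i=V_i/V_{i+1},\qquad E_i=V_i^*W/V_{i+1}^*W.$$
The groups $E_i$ are the factors of a finite normal series of $V^*/W$. Each $E_i$ is a quotient of the $H$-module $A_i^*$, and $E_i\Delta^{c+1}=0$ by Lemma \ref{H}.

\begin{lemma}\label{base}
$E_0=0$.
\end{lemma}
\begin{proof}
Let $K\subseteq V$ be the preimage of $A_0\Delta^{c+1}$. It is a normal subgroup of $G$. By \eqref{star} the image of $K^*$ in $E_0$ is $E_0\Delta^{c+1}=0$, so $K^*\subseteq V_1^*W$. The group $H/K$ is nilpotent, and hence $G/K$ is virtually polycyclic. By Theorem \ref{Romankov} the word $w$ has finite width in $G/K$. Therefore $V^*\subseteq K^*W\subseteq V_1^*W$.
\end{proof}

\begin{lemma}\label{step}
Let $i\geq1$. If $E_{i-1}$ is annihilated by an integer $m\geq1$, then $E_i$ is annihilated by $(2m)^{c+1}$.
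\end{lemma}
\begin{proof}
Set $K=[V_i,H]$. This is a normal subgroup of $G$ that contains $V_{i+1}$, and $K/V_{i+1}=A_i\Delta$. By \eqref{star} we have
$$E_i/E_i\Delta=V_i^*W/K^*W.$$
The normal subgroup $N=V_{i-1}/K$ of $H/K$ has central commutator subgroup $N'=V_i/K$. Let $z\in V_i^*$. Applying Lemma \ref{collect} to each term of the sequence $z$, we find $n_1,\dots,n_d\in V_{i-1}^*$ such that
$$z^{2m}\equiv\Lambda(n_1^m,\dots,n_d^m)\pmod{K^*}.$$
By assumption $n_j^m\in V_i^*W$, and so $[n_j^m,a_j]\in K^*W$ for all $j$. The subgroup $K^*W$ is normal in $G^*$. Hence $z^{2m}\in K^*W$, that is, $2m$ annihilates $E_i/E_i\Delta$.

Each group $E_i\Delta^j/E_i\Delta^{j+1}$ is a quotient of $(E_i/E_i\Delta)\otimes_\Z(\Delta^j/\Delta^{j+1})$, so it is annihilated by $2m$ too. It remains to recall that $E_i\Delta^{c+1}=0$.
\end{proof}

By Lemmas \ref{base} and \ref{step} every $E_i$ is annihilated by a power of $2$. Hence $V^*/W$ has exponent dividing $2^k$ for some $k$, which proves the first assertion of Theorem B.

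Suppose that some variable has an odd exponent sum $n$ in $w$. Substituting $1$ for the other variables, we see that all $n$-th powers are values of $w$. Choose integers $\alpha,\beta$ such that $\alpha n+\beta2^k=1$. Then every $g\in V$ can be written as
$$g=(g^\alpha)^n\,(g^\beta)^{2^k},$$
and both factors have bounded $w$-length. This proves (1).

Under the assumption (2) the groups $A_i$ with $i\geq1$ are $2$-divisible. Then so are the groups $A_i^*$ and their quotients $E_i$. A $2$-divisible group annihilated by a power of $2$ is trivial. Together with Lemma \ref{base} this gives $V^*=W$, so $w$ has finite width in $G$. \qed

\subsection{Proof of Proposition 1.}

We prove a relative statement, in which $G$ does not have to be soluble.

\begin{proposition}\label{relative}
Let $G$ be a group generated by $a_1,\dots,a_d$, and let $N$ be a soluble normal subgroup of derived length at most $\ell$, where $\ell\geq1$. Then
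$$\|g^{2^{\ell-1}}\|\leq2^{\ell+2}d\qquad\text{for all } g\in[N,G].$$
\end{proposition}
\begin{proof}
Note that $\|[x,a_j]\|\leq2$ for every $x\in G$. The image of $[N,G]$ in the $G$-module $A=N/N'$ is $\sum_jA(a_j-1)$. So we can write
$$g=bz,\qquad b=[x_1,a_1]\cdots[x_d,a_d],\qquad x_j\in N,\quad z\in N',$$
and $\|b\|\leq2d$. This proves the statement for $\ell=1$.

Let $\ell\geq2$. Lemma \ref{collect}, applied to the group $G/[N',G]$ with $m=1$, gives $z^2=b'g_1$, where $\|b'\|\leq4d$ and $g_1\in[N',G]$. Therefore
$$g^2=b\,(zbz^{-1})\,z^2=b''g_1,\qquad \|b''\|\leq8d.$$
Set $e=2^{\ell-2}$. The element $g^{2e}=(b''g_1)^e$ is the product of $e$ conjugates of $b''$ and the element $g_1^e$. By the induction hypothesis for $N'$ we have $\|g_1^e\|\leq2^{\ell+1}d$. Hence
$$\|g^{2^{\ell-1}}\|\leq 8d\cdot2^{\ell-2}+2^{\ell+1}d=2^{\ell+2}d.$$
\end{proof}

Proposition 1 is the case $N=G$ of Proposition \ref{relative}.

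\end{document}
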